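\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\GMC}{\mathrm{GMC}}
\newcommand{\FGMC}{\mathrm{FGMC}}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Gaussian Moments Conjecture in Free Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide the Gaussian Moments Conjecture for free semicircular variables, for every number $n$ of variables and every degree bound $d$. It holds exactly when $n=1$, when $d=1$, or when $(n,d)=(2,2)$. In particular it fails in two variables, where the commutative conjecture is true. If $Z$ is a standard circular element and $W=Z^*$, then the cubic $P=W+Z^2W-ZWZ+WZ^2$ satisfies
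\[
  \tau(P^m)=0,\qquad \tau\bigl((Z+Z^2)P^m\bigr)=C_{\lfloor m/2\rfloor}\qquad(m\geq1),
\]
where $C_j$ is the $j$th Catalan number. This comes from a Lagrange inversion formula whose correction factor depends on the order of the letters in $P$. We also classify the quadratic counterexamples, which exist from three variables on.
\end{abstract}

\section{Introduction}

Let $s_1,\dots,s_n$ be free standard semicircular variables, and let $\tau$ be the trace that they define on the algebra $\C\langle s_1,\dots,s_n\rangle$ of noncommutative polynomials. They are the Gaussian variables of free probability and the limits of large independent Gaussian Hermitian matrices \cite{Voiculescu}. Write $\FGMC(n,d)$ for the following statement: whenever $P$ has degree at most $d$ and
\begin{equation}\label{eq:hypothesis}
  \tau(P^m)=0\qquad(m\geq1),
\end{equation}
each $Q\in\C\langle s_1,\dots,s_n\rangle$ has $\tau(QP^m)=0$ for all but finitely many $m$. We call $P$ a \emph{counterexample} if it satisfies \eqref{eq:hypothesis} and the conclusion fails for some $Q$.

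With independent commuting Gaussians in place of the $s_i$, and no bound on the degree, this is the Gaussian Moments Conjecture $\GMC(n)$ of Derksen, van den Essen, and Zhao \cite{DVEZ}, who proved it for $n=1$. The commutative picture is now complete. Long \cite{Long} disproved $\GMC(n)$ for $n\geq3$, with a quartic in three variables and a cubic in four, and Wilson \cite{Wilson} proved $\GMC(2)$.

Because $\tau$ is a trace, the validity of $\FGMC(n,d)$ for all $d$ means that $\ker\tau$ is a Mathieu subspace in the sense of Zhao \cite{Zhao}. Zhao and Willems \cite{ZW} raised the corresponding question for the canonical trace of a group algebra. We have not seen the semicircular case stated in print, and we know of no earlier result on it for $n\geq2$. The commutative theorems do not transfer, since different orderings of one commutative monomial can have different traces.

We first classify the quadratic polynomials that satisfy \eqref{eq:hypothesis}. This gives a counterexample in three variables and excludes one in two. We then treat the two-variable polynomials in which each word contains the adjoint of a circular element exactly once, and find a cubic counterexample among them. Together with the one-variable case, this gives, for $n,d\geq1$,
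\[
  \boxed{\FGMC(n,d)\text{ holds}\iff n=1,\ \ d=1,\ \text{ or }\ (n,d)=(2,2).}
\]
The cubic construction uses a device from \cite{Long}: one makes the correction factor in a Lagrange inversion formula equal to $1$ while the inverse series stays nonpolynomial. There the factor is cancelled by additional variables. Here it is cancelled by the order of the letters.

\section{Free contractions}

The trace of a word in $s_1,\dots,s_n$ is the number of noncrossing pairings of its positions in which paired letters are equal \cite[Lecture~8]{NS}. This is all that we use about $\tau$. The count is unchanged when the word is rotated or reversed. Sorting the pairings by the partner of the first letter gives the Schwinger--Dyson equation
\begin{equation}\label{eq:sd}
  \tau(s_iF)=\sum_{F=F's_iF''}\tau(F')\,\tau(F'')
\end{equation}
for every word $F$, where the sum runs over the occurrences of $s_i$ in $F$.

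For $n=2$ we also use the generators
\[
  Z=\frac{s_1+is_2}{\sqrt2},\qquad W=\frac{s_1-is_2}{\sqrt2}.
\]
They satisfy $\tau(ZW)=\tau(WZ)=1$ and $\tau(Z^2)=\tau(W^2)=0$. By multilinearity, the trace of a word in $Z,W$ counts the noncrossing pairings in which every pair joins a $Z$ to a $W$. It is therefore zero unless the two letters occur equally often, and
\begin{equation}\label{eq:sd-circular}
  \tau(ZF)=\sum_{F=F'WF''}\tau(F')\,\tau(F'').
\end{equation}

Given a polynomial $P=\sum_Up_UU$, written as a combination of words $U$, put
\begin{equation}\label{eq:resolvent}
  R=\sum_{m\geq0}t^mP^m,\qquad g=\tau(R),\qquad z=tg.
\end{equation}
These are formal power series in $t$. Condition \eqref{eq:hypothesis} says that $g=1$, and in general
\begin{equation}\label{eq:g}
  t\,\tau(RP)=g-1.
\end{equation}
Let $(X,X')$ be either $(s_i,s_i)$ or $(Z,W)$, with words taken in the matching alphabet, and let $V$ be a word. An occurrence of $X'$ in $P^mV$ lies in one of the factors $P$ or in $V$. Hence \eqref{eq:sd} and \eqref{eq:sd-circular} give
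\begin{equation}\label{eq:contraction}
  \tau(XRV)=t\sum_Up_U\sum_{U=U'X'U''}\tau(RU')\,\tau(U''RV)
  +\sum_{V=V'X'V''}\tau(RV')\,\tau(V'').
\end{equation}

\section{A quadratic counterexample in three variables}

A polynomial of degree at most $2$ can be written uniquely as
\begin{equation}\label{eq:quadratic}
  P=\sum_{i,j=1}^na_{ij}s_is_j+\sum_{i=1}^nb_is_i+c.
\end{equation}
Let $A=(a_{ij})$, regard $b$ as a column vector, and put $S=A+A^{\T}$. Transposes involve no complex conjugation.

\begin{theorem}\label{thm:quadratic}
The polynomial \eqref{eq:quadratic} satisfies \eqref{eq:hypothesis} if and only if
\begin{equation}\label{eq:quadratic-null}
  A\text{ is nilpotent},\qquad c=0,\qquad b^{\T}S^kb=0\quad(k\geq0).
\end{equation}
In that case
\begin{equation}\label{eq:quadratic-mixed}
  \tau(s_iP^m)=(S^{m-1}b)_i\qquad(m\geq1),
\end{equation}
and $P$ is a counterexample if and only if $S^nb\neq0$.
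\end{theorem}

For self-adjoint $P$, a form of equation \eqref{eq:cumulants} below appears in work of Fronk, Kr\"uger, and Nemish \cite{FKN}. We derive it for complex coefficients, together with a recursion for all mixed moments.

\begin{proof}
For a word $V$, define column vectors $y(V)$ and $e(V)$ by
\[
  y_i(V)=\tau(s_iRV)=\tau(RVs_i),\qquad
  e_i(V)=\sum_{V=V's_iV''}\tau(RV')\,\tau(V''),
\]
and let $v=y(1)$. Equation \eqref{eq:contraction} reads
\begin{equation}\label{eq:quadratic-sd}
  (I-zA)\,y(V)=t\,(A^{\T}v+gb)\,\tau(RV)+e(V).
\end{equation}
For the empty word this is $(I-zS)v=zgb$. Thus
\[
  v=gw,\qquad\text{where }w=z(I-zS)^{-1}b.
\]
It follows that $t(A^{\T}v+gb)=z(A^{\T}w+b)=(I-zA)w$, and \eqref{eq:quadratic-sd} becomes
\begin{equation}\label{eq:recursion}
  y(V)=\tau(RV)\,w+(I-zA)^{-1}e(V).
\end{equation}
The case $V=s_k$ is
\[
  \tau(Rs_ks_i)=g\,\Bigl(w_kw_i+\bigl((I-zA)^{-1}\bigr)_{ik}\Bigr).
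\]
We insert this in \eqref{eq:g} and use $w^{\T}Aw=\frac12w^{\T}Sw$, obtaining
\begin{equation}\label{eq:cumulants}
  g-1=z\Bigl(c+\tr\bigl(A(I-zA)^{-1}\bigr)+\tfrac12w^{\T}Sw+b^{\T}w\Bigr)
  =\sum_{m\geq1}\kappa_mz^m,
\end{equation}
where
\[
  \kappa_1=c+\tr A,\qquad
  \kappa_m=\tr A^m+\frac m2\,b^{\T}S^{m-2}b\quad(m\geq2).
\]
Since $z=t+O(t^2)$, we have $g=1$ exactly when every $\kappa_m$ vanishes. So \eqref{eq:quadratic-null} is sufficient.

Conversely, suppose that every $\kappa_m$ vanishes. For an indeterminate $x$,
\[
  0=\sum_{m\geq1}\kappa_mx^{m-1}
  =c+\tr\bigl(A(I-xA)^{-1}\bigr)
  +\frac{d}{dx}\Bigl(\frac{x^2}2\,b^{\T}(I-xS)^{-1}b\Bigr).
\]
The last term is the derivative of a rational function, so all its residues are zero. A nonzero eigenvalue $\lambda$ of $A$ of multiplicity $\nu$ would give the middle term the residue $-\nu$ at $x=1/\lambda$. Hence $A$ is nilpotent, and the formulas for $\kappa_m$ give the rest of \eqref{eq:quadratic-null}.

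Now assume \eqref{eq:quadratic-null}. Then $z=t$ and $v=t(I-tS)^{-1}b$, which is \eqref{eq:quadratic-mixed}. If $S^nb\neq0$, then $S^kb\neq0$ for all $k$. Some index $i$ then has $\tau(s_iP^m)\neq0$ for infinitely many $m$. If $S^nb=0$, then both $w$ and $(I-tA)^{-1}$ are polynomial in $t$. Starting from $\tau(R)=1$, induction on the length of $V$ in \eqref{eq:recursion} shows that $\tau(RV)$ is a polynomial in $t$ for every word $V$. So $P$ is not a counterexample.
\end{proof}

\begin{corollary}\label{cor:three}
Let $\omega=e^{2\pi i/3}$ and
\[
  P_3=s_1+\omega s_2+\omega^2s_3-s_1s_2-s_1s_3-s_2s_3.
\]
Then $\tau(P_3^m)=0$ and $\tau(s_1P_3^m)=1$ for all $m\geq1$.
\end{corollary}

\begin{proof}
Here $A$ is strictly upper triangular and $S=I-J$, where $J$ is the all-ones matrix. The vector $b=(1,\omega,\omega^2)^{\T}$ has $Jb=0$ and $b^{\T}b=0$. So $Sb=b$, and Theorem~\ref{thm:quadratic} applies.
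\end{proof}

\section{A cubic counterexample in two variables}

Let $k(x,y)=\sum_{i,j}k_{ij}x^iy^j\in\C[x,y]$ with $k(0,0)=1$, and set
\begin{equation}\label{eq:Pk}
  P=\sum_{i,j}k_{ij}Z^iWZ^j.
\end{equation}
The moments of $P$ turn out to depend only on the three polynomials
\[
  H(x)=k(x,x),\qquad \ell(x)=k(x,0),\qquad r(x)=k(0,x).
\]
We need one fact about recurrences.

\begin{lemma}\label{lem:recurrence}
Let $\beta(y)=\sum_b\beta_by^b\in\C[[t]][y]$, and let $w\in t\C[[t]]$ be the unique solution of $w=t\beta(w)$. If $u_0,u_1,\ldots\in\C[[t]]$ satisfy
\begin{equation}\label{eq:recurrence}
  u_{j+1}=t\sum_b\beta_bu_{j+b}\qquad(j\geq0),
\end{equation}
then $u_j=u_0w^j$ for all $j$.
\end{lemma}

\begin{proof}
The sequence $(w^j)$ satisfies \eqref{eq:recurrence}, and so does $d_j=u_j-u_0w^j$. Since $d_0=0$, divisibility of all $d_j$ by $t^N$ implies their divisibility by $t^{N+1}$. They are therefore zero.
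\end{proof}

\begin{theorem}\label{thm:lagrange}
The polynomial \eqref{eq:Pk} satisfies \eqref{eq:hypothesis} if and only if
\begin{equation}\label{eq:criterion}
  \ell(x)\,r(x)=H(x)^2.
\end{equation}
In that case, for every $f\in\C[x]$,
\begin{equation}\label{eq:lagrange}
  \sum_{m\geq0}\tau\bigl(f(Z)P^m\bigr)t^m=f(w),
\end{equation}
where $w\in t\C[[t]]$ solves $w=tH(w)$.
\end{theorem}

\begin{proof}
With $R,g,z$ as in \eqref{eq:resolvent}, put
\[
  \phi_j=\tau(RZ^j),\qquad
  \psi_{ij}=\tau(RZ^iWZ^j),\qquad
  \beta_b=\sum_ak_{ab}\phi_a,
\]
and let $w$ be the series attached to $\beta$ by Lemma~\ref{lem:recurrence}.

Apply \eqref{eq:contraction} with $X=Z$ and $V=Z^j$. By cyclicity, $\phi_{j+1}=t\sum_b\beta_b\phi_{j+b}$. The lemma gives
\begin{equation}\label{eq:phi}
  \phi_j=gw^j,\qquad\text{hence}\qquad \beta(y)=g\,k(w,y),\qquad w=zH(w).
\end{equation}
In particular $t\beta_0=z\ell(w)$. The series $H(w)$, $\ell(w)$, $r(w)$ have constant term $1$, so they are invertible.

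Next take $V=Z^iWZ^j$. Since $\tau(Z^j)=\delta_{j0}$, we find
\begin{equation}\label{eq:psi}
  \psi_{i,j+1}=t\sum_b\beta_b\psi_{i,j+b}+\delta_{j0}\,gw^i.
\end{equation}
Define
\[
  u_{ij}=t\psi_{ij}+\delta_{j0}\frac{w^i}{\ell(w)}+\delta_{i0}\frac{w^j}{r(w)}.
\]
For fixed $i$, this sequence satisfies \eqref{eq:recurrence} in the index $j$. Indeed, the third summand satisfies it by itself. The second summand contributes nothing to the left side of \eqref{eq:recurrence}, and it contributes
\[
  \delta_{j0}\,t\beta_0\frac{w^i}{\ell(w)}=\delta_{j0}\,tg\,w^i
\]
to the right side. This is $t$ times the last term of \eqref{eq:psi}. Thus $u_{ij}=u_{i0}w^j$.

Reversing all words replaces $k(x,y)$ by $k(y,x)$. It leaves each $\phi_j$ unchanged, and hence also $g$ and $w$. It exchanges $\ell$ with $r$ and transposes the array $(\psi_{ij})$, so it transposes $(u_{ij})$. The previous paragraph, applied to the reversed polynomial, gives $u_{ij}=u_{0j}w^i$. Therefore
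\begin{equation}\label{eq:rank-one}
  u_{ij}=\theta\,w^{i+j},\qquad \theta=u_{00}.
\end{equation}

Two further relations allow us to eliminate $\theta$. The first is \eqref{eq:g}, which says that $t\sum k_{ij}\psi_{ij}=g-1$. For the second, let $N$ be the derivation with $NZ=Z$ and $NW=-W$. It multiplies a word by the number of its letters $Z$ minus the number of its letters $W$, so $\tau\circ N=0$. Hence
\[
  m\,\tau\bigl(P^{m-1}N(P)\bigr)=\tau\bigl(N(P^m)\bigr)=0\qquad(m\geq1),
\]
and $\tau(R\,N(P))=0$. As $N(P)=\sum(i+j-1)k_{ij}Z^iWZ^j$, we obtain $t\sum(i+j)k_{ij}\psi_{ij}=g-1$.

Summing \eqref{eq:rank-one} against $k_{ij}$, and then against $(i+j)k_{ij}$, now gives
\[
  \theta H(w)=g+1,\qquad
  \theta\,wH'(w)=g-1+\frac{w\ell'(w)}{\ell(w)}+\frac{wr'(w)}{r(w)}.
\]
With $D=\ell r/H^2$, elimination of $\theta$ yields
\begin{equation}\label{eq:master}
  (g-1)\left(1-\frac{wH'(w)}{H(w)}\right)=-\frac{wD'(w)}{D(w)}.
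\end{equation}
The second factor on the left is invertible, and $w=t+O(t^2)$. So $g=1$ if and only if the rational function $D'$ is zero. Since $D(0)=1$, this is equivalent to \eqref{eq:criterion}. When $g=1$ we have $z=t$, and \eqref{eq:phi} gives \eqref{eq:lagrange}.
\end{proof}

Write $C_j=\frac1{j+1}\binom{2j}j$.

\begin{corollary}\label{cor:two}
The polynomials
\[
  P_2=W+Z^2W-ZWZ+WZ^2,\qquad Q_2=Z+Z^2
\]
satisfy $\tau(P_2^m)=0$ and $\tau(Q_2P_2^m)=C_{\lfloor m/2\rfloor}\neq0$ for all $m\geq1$.
\end{corollary}

\begin{proof}
Here $k(x,y)=1+x^2-xy+y^2$. Thus $H=\ell=r=1+x^2$, and \eqref{eq:criterion} holds. The solution of $w=t(1+w^2)$ has
\[
  w=\sum_{j\geq0}C_jt^{2j+1},\qquad
  w^2=\frac wt-1=\sum_{j\geq1}C_jt^{2j}.
\]
Now use \eqref{eq:lagrange} with $f(x)=x+x^2$.
\end{proof}

\begin{remark}
The first cancellation can be checked by counting pairings:
\[
  \tau(P_2^2)=2\bigl(\tau(WZ^2W)-\tau(WZWZ)+\tau(W^2Z^2)\bigr)=2(1-2+1)=0.
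\]
\end{remark}

\section{The cases in which the conjecture holds}

\begin{proposition}\label{prop:small}
The statements $\FGMC(n,1)$, for every $n$, and $\FGMC(2,2)$ are true.
\end{proposition}

\begin{proof}
Let $P$ be as in \eqref{eq:quadratic} and satisfy \eqref{eq:quadratic-null}. By Theorem~\ref{thm:quadratic}, it suffices to prove $Sb=0$. This is clear in degree at most $1$, where $S=0$.

Let $n=2$ and $b\neq0$. The vectors $b$ and $Sb$ span a totally isotropic subspace of $\C^2$, which must be a line. So $Sb=\lambda b$ for some $\lambda$. Suppose that $\lambda\neq0$. Since $\tr S=2\tr A=0$, there is an eigenvector $b'$ with eigenvalue $-\lambda$, and $b^{\T}b'=0$ because $S$ is symmetric. Then $b$ is orthogonal to both members of the basis $b,b'$, which is impossible.
\end{proof}

For one variable we use the theorem of Duistermaat and van der Kallen \cite{DvK} in the following form: if $F\in\C[x,x^{-1}]$ has terms of both positive and negative degree, then some positive power of $F$ has a nonzero constant term. The rest is reduction modulo a prime, a standard tool for such questions; see for example \cite{VEWZ}.

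\begin{proposition}\label{prop:one}
If $P\in\C[s_1]$ satisfies \eqref{eq:hypothesis}, then $P=0$.
\end{proposition}

\begin{proof}
The identity $C_j=\binom{2j}j-\binom{2j}{j+1}$ gives
\[
  \tau(P^m)=[x^0]\,(1-x^2)F(x)^m,\qquad F(x)=P(x+x^{-1}).
\]
Suppose that $P\neq0$. Then $F$ is a nonzero constant or has terms of both positive and negative degree. In either case $\gamma=[x^0]F^m\neq0$ for some $m\geq1$. Consider the subring of $\C$ generated by $1/2$, $1/\gamma$, and the coefficients of $P$. Its quotient by a maximal ideal is a finite field of odd characteristic $p$. Over this field $F^{mp}$ involves only exponents divisible by $p$, and its constant term is $\gamma^p$. So $\tau(P^{mp})$ reduces to $\gamma^p\neq0$, contrary to \eqref{eq:hypothesis}.
\end{proof}

\begin{corollary}\label{cor:classification}
For $n,d\geq1$, the statement $\FGMC(n,d)$ holds if and only if $n=1$, $d=1$, or $(n,d)=(2,2)$.
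\end{corollary}

\begin{proof}
Propositions~\ref{prop:small} and~\ref{prop:one} cover the listed cases. A counterexample remains one when $n$ or $d$ is increased. So Corollary~\ref{cor:three} excludes $n\geq3$, $d\geq2$, and Corollary~\ref{cor:two} excludes $n\geq2$, $d\geq3$.
\end{proof}

\section{How the examples work}

For a standard complex Gaussian variable $\zeta$, Lagrange inversion gives the formal identity
\[
  \E\bigl(f(\zeta)e^{t\bar\zeta H(\zeta)}\bigr)=\frac{f(w)}{1-tH'(w)},
  \qquad w=tH(w);
\]
compare \cite[Section~6]{Long}. If $H(0)=1$, the denominator equals $1$ only when $H$ is constant. A single polynomial controls both the inverse series and its correction.

In the free setting these two roles separate. Regard $w$ as a series in $z$ through $w=zH(w)$. Then \eqref{eq:master} takes the form
\[
  g-1=-z\frac{d}{dz}\log D(w),\qquad
  D(x)=\frac{k(x,0)\,k(0,x)}{k(x,x)^2}.
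\]
The equation for $w$ involves only $H$, that is, only the commutative image of $P$. The factor $D$ also records which words begin or end with $W$. This leaves enough freedom to cancel it for every $H$ of the form $1+x^2h(x)$. Indeed, the polynomial
\[
  P=W+Z^2h(Z)\,W-Zh(Z)\,WZ+WZ^2h(Z)
\]
has $\ell=r=H$, so \eqref{eq:lagrange} holds. If $h\neq0$, comparing degrees in $w=tH(w)$ shows that $w$ is not a polynomial, and $P$ is a counterexample. The choice $h=1$ is $P_2$.

The quadratic example rests on a similar separation. In \eqref{eq:cumulants}, the term that must be cancelled is $-z\frac d{dz}\log\det(I-zA)$, while the mixed moments \eqref{eq:quadratic-mixed} are governed by $A+A^{\T}$. Commuting variables would force $A$ to be symmetric. For free variables, $A$ can be nilpotent while $A+A^{\T}$ is not.

\section{A brief remark on \texorpdfstring{$q$}{q}-Gaussian variables}

The $q$-Gaussian variables of Bo\.zejko and Speicher \cite{BS} allow all pairings and give each crossing the weight $q$. The value $q=0$ is the free case and $q=1$ is the commutative one. By Corollary~\ref{cor:two} and \cite{Wilson}, the two-variable conjecture has opposite answers at these two values. Our examples do not carry over to the values in between, because the $q$-Gaussian trace gives
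\[
  \tau_q(P_2^2)=4q,\qquad \tau_q(P_3^2)=3q.
\]
The range $0<|q|<1$ is left open.

\section*{AI provenance}

This note, including its proofs, was written by an AI system. No computer algebra was used, and the arguments have not been independently reviewed.

\end{document}
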